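\documentclass[a4paper]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Con}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cO}{\mathcal O}
\newcommand{\fhi}{\varphi}
\DeclareMathOperator{\homeo}{Homeo}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\closure}{cl}
\DeclareMathOperator{\Arg}{Arg}

\title{Generic continua in manifolds, finite fences, and amalgamation}
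\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Bing, the typical continuum in a manifold of dimension at least two is a pseudo-arc.
We determine when it also has a typical position: the homeomorphism group of a manifold has a comeager orbit in the space of subcontinua if and only if the dimension is neither two nor three.
In particular there is no generic embedding of the pseudo-arc in the plane or in three-space, and pseudo-arcs in these spaces cannot be classified by countable structures up to ambient homeomorphism.
The proofs test amalgamation on finite families of parallel arcs.
The obstruction is a winding number in dimension two, and a factor of the two-variable Alexander polynomial in dimension three.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine which manifolds contain a \emph{generic continuum}.
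Given a connected manifold $M$, let $\Con(M)$ be the Polish space of its nonempty compact connected subsets.
Two of these are \emph{equivalent} if a homeomorphism of $M$ carries one onto the other, and a continuum is \emph{generic} if its equivalence class is comeager in $\Con(M)$.

Bing proved in \cite{Bing} that, for $n\ge2$, comeagerly many continua in $\R^n$ are pseudo-arcs.
This identifies the typical continuum as an abstract space.
It leaves open whether most pseudo-arcs are also embedded in the same way, and we answer this question in every dimension.

\begin{theorem}\label{main}
A connected manifold $M$ without boundary contains a generic continuum if and only if $\dim M\notin\{2,3\}$.
If $\dim M\in\{2,3\}$, then every equivalence class is meager in $\Con(M)$.
\end{theorem}

In dimensions two and three we show moreover that every Borel invariant with values in countable structures is generically trivial (Theorem \ref{turbulence}), and that every equivalence class in the space of embeddings of the pseudo-arc is meager (Corollary \ref{embeddings}).

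Our approach comes from projective Fra\"iss\'e theory, founded by Irwin and Solecki in \cite{IS}, and has some resemblance to the work of Basso and Camerlo on fences \cite{BC}.
A \emph{fence} is a compact metrizable space whose components are points or arcs.
Basso and Camerlo approximate smooth fences by finite disjoint unions of linear orders.
They then recognize the Fra\"iss\'e fence by translating the amalgamation of these finite structures into a property of open sets.
We also treat amalgamation as a property of open sets, but our finite structures come with a position in $M$, and amalgamation has to be carried out by a small homeomorphism of $M$.
In \cite{BC} the strands of a finite fence can be amalgamated one at a time.
Inside a manifold they interact, in a way which depends on the dimension.
\begin{itemize}
\item In dimension two, the strands can spiral together.
Fences which spiral many times in opposite directions cannot be amalgamated (Section \ref{sec:plane}).
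\item In dimension three, the strands can run together through a knotted tube.
Fences tied in suitable different knots cannot be amalgamated (Section \ref{sec:space}).
\item In higher dimensions the strands can be moved past each other, and every combinatorial amalgam is realized in $M$ (Proposition \ref{high}).
\end{itemize}

The closest earlier work is of two kinds.
The first concerns inequivalent plane embeddings.
Brechner \cite{Brechner} found inequivalent plane embeddings of the pseudo-arc, Lewis \cite{Lewis} found continuum many, and results for wider classes of chainable continua are in \cite{ABC}.
These constructions do not decide whether one class is comeager.
A related question, on detecting when the orbit of an embedding is a $G_\delta$, appears among the continuum theory problems in \cite{Pearl}.

The second concerns maximal chains of continua.
Gutman, Tsankov and Zucker \cite{GTZ} showed that closed manifolds of dimension at least three have no generic chain.
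Basso, Codenotti and Vaccaro \cite{BCV} extended this to many other Peano continua, by refuting a weak amalgamation property.
We owe to these papers the idea of obstructing amalgamation by winding in opposite directions.
The problem for a single continuum is a different one: from dimension four on there is a generic continuum, though there is no generic chain.
A single continuum comes with no order of growth, and with no fixed hole to wind around.
We therefore compare two disjoint subarcs with each other, after showing that they can be chosen to lie in different strands of two given fences at once (Lemma \ref{twostrands}).

In dimension three we disregard the one-variable factors of the Alexander polynomial, in order to be insensitive to local knots.
This device goes back to Rolfsen \cite{Rolfsen}.
The case of dimension at least four is close to classical unknotting theorems \cite{BK, Bryant}, and we claim little novelty for it.
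We know of no earlier answer in dimension two or three.

The paper is organized as follows.
Section \ref{sec:terms} fixes the terminology and recalls how comeager orbits are related to amalgamation.
In Section \ref{sec:fences} we place finite fences along a given arc and prove the lemma on two strands.
Section \ref{sec:failure} contains the two obstructions.
In Section \ref{sec:generic} we complete the proof of Theorem \ref{main} and draw its consequences.

\section{Terminology and preliminary facts}\label{sec:terms}

Manifolds are connected, Hausdorff, second countable and without boundary.
A \emph{chart} of $M$ is an open subset identified with $\R^n$.
We give $\Con(M)$ the Vietoris topology and $\homeo(M)$ the compact-open topology.
Then $\homeo(M)$ is a Polish group acting continuously on $\Con(M)$.
The continua contained in a given chart form an open subset of $\Con(M)$, whose topology is induced by the Hausdorff metric of the chart.

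\subsection{Arcs in manifolds}

We use the following standard facts, for $n\ge2$.
\begin{itemize}
\item Every finite subset of a connected open set $O\subseteq\R^n$ lies on a polygonal arc in $O$.
Hence polygonal arcs are dense in $\Con(\R^n)$.
\item Every piecewise linear (PL) embedding of a segment in $\R^n$ extends to a PL homeomorphism of $\R^n$.
\item Given an embedding of an open ball of $\R^n$ into $\R^n$, its restriction to a smaller concentric closed ball extends to a homeomorphism of $\R^n$ \cite{Brown}.
\item Every homeomorphism of $\R^3$ is a uniform limit of PL homeomorphisms \cite{Moise}.
\end{itemize}

\begin{lemma}\label{dense}
If $\dim M\ge2$, every nondegenerate continuum $K$ contained in a chart has a dense orbit in $\Con(M)$.
\end{lemma}

\begin{proof}
Every nonempty open subset of $\Con(M)$ contains one of the form
\[
\{K'\mid K'\subseteq O,\ K'\cap O_i\ne\emptyset\text{ for } i\le k\},
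\]
where $O$ is open and connected and the $O_i\subseteq O$ are open and nonempty.
By shrinking $K$ in its chart and using the homogeneity of $M$, we can move $K$ into $O$.
The homeomorphisms with compact support in $O$ act transitively on tuples of distinct points of $O$ of any given length.
One of them thus makes $K$ meet every $O_i$.
\end{proof}

By the topological zero-one law, each orbit is then meager or comeager.
It also follows that the continua contained in some chart form a dense open set.
So, by Bing's theorem, the pseudo-arcs are comeager in $\Con(M)$.

\subsection{Amalgamation}

The next criterion is due to Rosendal; see \cite[Proposition 3.2]{BMT}.
It is a topological form of the weak amalgamation property of \cite{Ivanov, KR}.

\begin{proposition}\label{criterion}
Let a Polish group $G$ act continuously, with a dense orbit, on a Polish space $X$.
There is a comeager orbit if and only if the following holds.
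\begin{enumerate}[label=\upshape(WA)]
\item For every neighborhood $W$ of the identity and every nonempty open $\cU\subseteq X$, there is a nonempty open $\cV\subseteq\cU$ such that $W\cV_1\cap\cV_2\ne\emptyset$ for all nonempty open $\cV_1,\cV_2\subseteq\cV$.
\end{enumerate}
\end{proposition}

A \emph{linear graph} is a finite interval of integers, in which $i,j$ are adjacent when $|i-j|\le1$.
An \emph{epimorphism} of linear graphs is an adjacency-preserving surjection; it is then onto the edges as well.
We need two results of Irwin and Solecki \cite{IS}.

\begin{proposition}\label{IS}
\leavevmode
\begin{enumerate}
\item Given epimorphisms $f_1:A_1\to A$ and $f_2:A_2\to A$ of linear graphs, there are a linear graph $A'$ and epimorphisms $g_i:A'\to A_i$ with $f_1g_1=f_2g_2$.
\item Given pseudo-arcs $P_1,P_2$, continuous surjections $f_i:P_i\to[0,1]$ and $\delta>0$, there is a homeomorphism $e:P_1\to P_2$ with $|f_2e-f_1|<\delta$.
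\end{enumerate}
\end{proposition}

\section{Finite fences along an arc}\label{sec:fences}

Throughout this section and the next, $n\in\{2,3\}$.
Let $\Omega\subseteq\R^n$ be the closed ball of radius $2000$ about the origin.
A homeomorphism $h$ of $\R^n$ is \emph{small} if both $h$ and $h^{-1}$ move each point of $\Omega$ by less than $1$.
Let $\cU_0$ be the open set of all continua of diameter greater than $1200$ which lie in the open ball of radius $1000$ about the origin.

\subsection{Rulers}

We denote points of $\R^n$ by $(s,t)$ or $(s,t,u)$.
Given an integer $m\ge1$ and $I\subseteq[0,4m]$, let $Q(I)=I\times[-2,2]^{n-1}$, and let $Q=Q([0,4m])$.
The \emph{ends} of $Q$ are $Q(\{0\})$ and $Q(\{4m\})$, and its \emph{core} is $C=[0,4m]\times[-1,1]^{n-1}$.
For $1\le j\le m$ we define the \emph{block} $Q_j$, its two \emph{gates} $G_j^\pm$, and its \emph{site} $D_j$ by
\[
Q_j=Q([4j-4,4j]),\qquad G_j^\pm=Q(\{4j-2\pm1\}),\qquad D_j=Q([4j-\tfrac52,4j-\tfrac32]).
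\]
Let $c_j$ be the center of $Q_j$.

\begin{definition}
A \emph{ruler} is an orientation-preserving PL homeomorphism $\fhi$ of $\R^n$, together with an integer $m$, such that $\fhi[Q]\subseteq\interior\Omega$ and:
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} $\diam\fhi[Q_j]\le50$ and $\diam\fhi[D_j]\le1$, for all $j$;
\item\label{R2} the sets $\fhi[G_j^-],\fhi[D_j],\fhi[G_j^+]$ are pairwise at distance at least $10$, for all $j$;
\item\label{R3} some $\fhi[Q_j]$ is at distance at least $200$ from $Y=\fhi[Q_1\cup Q_m]$.
\end{enumerate}
When $n=3$, a ruler also comes with a finite set of \emph{ports} in $(0,4m)$, none of which lies in an interval $[4j-\frac52,4j-\frac32]$.
A port $p$ is \emph{admissible for $j$} if $|\fhi(p,0,0)-\fhi(c_j)|>6$.
Letting $E_j$ be the closed ball of radius $3$ about $\fhi(c_j)$, we require:
\begin{enumerate}[label=(R\arabic*), start=4]
\item\label{R4} each point of $(0,4m)$ lies in an open interval $I\subseteq(0,4m)$ which contains a port and satisfies $\diam\fhi[Q(I)]\le2$;
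\item\label{R5} for each $j$ there is a component $O_j$ of $\interior\Omega\setminus(\fhi[Q]\cup E_j)$ such that, for every port $p$ admissible for $j$, each of the two points $\fhi(p,\pm2,0)$ is an endpoint of a polygonal arc which otherwise lies in $O_j$.
\end{enumerate}
\end{definition}

The set $\fhi[Q]$ should be thought of as a very thin tube, possibly very crooked.

\begin{lemma}\label{ruler}
For every nonempty open $\cV\subseteq\cU_0$ there is a ruler $\fhi$ such that $\fhi[K]\in\cV$ for each continuum $K\subseteq Q$ which meets both ends of $Q$.
\end{lemma}

\begin{proof}
Fix a polygonal arc $B\in\cV$, and $0<\varepsilon<\frac14$ such that every continuum within Hausdorff distance $\varepsilon$ of $B$ is in $\cV$.
Cut off consecutive subarcs of $B$ of diameter $24$ for as long as possible, and add the remainder to the last one.
This divides $B$ into subarcs $B_1,\dots,B_m$ with diameters in $[24,48]$.

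Each $B_j$ contains two points at distance at least $24$, and between them a point at distance $12$ from the first.
After a slight perturbation, we have three non-endpoints of $B_j$ whose mutual distances exceed $11$.
Choose a PL homeomorphism $\beta:[0,4m]\to B$ which maps $[4j-4,4j]$ onto $B_j$, sends $4j-3,4j-2,4j-1$ to these three points, and maps $[4j-\frac52,4j-\frac32]$ to a set of diameter less than $\frac14$.
Extend $\beta$ to a PL homeomorphism $\fhi_0$ of $\R^n$.
Composing with a reflection in a hyperplane containing the first axis, we can assume that $\fhi_0$ preserves orientation.

For $\sigma>0$, let $\fhi(s,w)=\fhi_0(s,\sigma w)$, where $w\in\R^{n-1}$.
If $\sigma$ is small enough, then $|\fhi(s,w)-\beta(s)|<\varepsilon$ on $Q$.
This gives \ref{R1}, \ref{R2}, and the conclusion about $\cV$.
Since $B$ is connected and $\diam B>1200$, some point of $B$ is at distance more than $300$ from both endpoints.
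With \ref{R1}, this gives \ref{R3}.

Now let $n=3$.
Choose the ports so that each point of $(0,4m)$ lies in an open interval $I$ which contains a port and has $\diam\beta[I]<1$.
Then \ref{R4} holds.
Neither $E_j$ nor admissibility depends on $\sigma$.
Fix $\delta>0$ such that $\fhi_0[\{p\}\times[-\delta,\delta]\times\{0\}]\subseteq\interior\Omega\setminus E_j$ whenever $p$ is admissible for $j$.
The open set $\interior\Omega\setminus(E_j\cup B)$ is connected.
It therefore contains a compact connected set $X_j$ which contains $\fhi_0(p,\pm\delta,0)$ for all $p$ admissible for $j$.
Take $\sigma<\delta/2$ so small that $\fhi[Q]$ misses every $X_j$.
The $\fhi_0$-images of the segments from $(p,\pm2\sigma,0)$ to $(p,\pm\delta,0)$ then witness \ref{R5}.
\end{proof}

\subsection{Fences and their modifications}

Fix a ruler $\fhi$.
The \emph{level} of a point $z\in C$ with second coordinate $t$ is $\ell(z)=5(t+1)\in[0,10]$.
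Let $f:[0,10]\to[0,4m]$ take the value $0$ at even integers and $4m$ at odd integers, and be linear in between.
Denoting by $s(z)$ the first coordinate of $z$, put
\[
Z=\{z\in\interior C\mid |s(z)-f(\ell(z))|<1\}.
\]
This is a connected open set whose closure meets both ends of $Q$.
It is a thickening of a finite fence with ten strands, joined into a zigzag.
The $k$-th \emph{strand} consists of the points of $Z$ with level in $(k-1,k)$.
Two properties are immediate from the definition.
\begin{enumerate}[label=(Z\arabic*)]
\item\label{Z1} Each point of $Z$ with integer level lies in $Q_1\cup Q_m$.
\item\label{Z2} If a connected subset of $Z$ has points at two consecutive integer levels, then its projection to the first axis contains $[1,4m-1]$.
\end{enumerate}

\begin{definition}
A \emph{modification} is an embedding $T:C\to Q$ which maps $C\cap Q_j$ into $Q_j$ for every $j$, and fixes the points of $C$ lying on the gates or on the ends of $Q$.
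We denote by $\cO(T)$ the set of all continua $K\subseteq\fhi T[Z]$ such that $(\fhi T)^{-1}[K]$ has a point of level less than $1$ and a point of level greater than $9$.
\end{definition}

By invariance of domain, $\cO(T)$ is open in $\Con(\R^n)$.

\begin{lemma}\label{nonempty}
If $\cV$ and $\fhi$ are as in Lemma \ref{ruler}, then $\cO(T)\cap\cV\ne\emptyset$ for every modification $T$.
\end{lemma}

\begin{proof}
The continuum $T[\closure Z]$ meets both ends of $Q$, so $\fhi T[\closure Z]\in\cV$.
An arc in the connected open set $\fhi T[Z]$ which passes through a sufficiently dense finite set belongs to both $\cV$ and $\cO(T)$.
\end{proof}

Suppose that $T_1,T_2$ are modifications, $h$ is small, $K\in\cO(T_1)$ and $h[K]\in\cO(T_2)$.
Each $z\in K$ then has two positions in $Z$, namely
\[
z^1=(\fhi T_1)^{-1}(z),\qquad z^2=(\fhi T_2)^{-1}(h(z)).
\]
We use the same superscripts for subsets of $K$.
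These hypotheses are preserved when $(K,h,T_1,T_2)$ is replaced by $(h[K],h^{-1},T_2,T_1)$; we call this \emph{exchanging the roles}.
The following lemma is the combinatorial part of both obstructions.

\begin{lemma}\label{twostrands}
In the situation above, assume that $K$ is an arc.
Possibly after exchanging the roles, there are disjoint subarcs $L,L'$ of $K$ such that:
\begin{enumerate}[label=\upshape(\alph*)]
\item\label{Ta} for $i=1,2$, the sets $L^i$ and $(L')^i$ are strictly separated by a hyperplane $t=\mathrm{const}$;
\item\label{Tb} for some $j$, each of $L^1$ and $(L')^1$ meets both $G_j^-$ and $G_j^+$;
\item\label{Tc} $\diam L\ge108$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $z\in K$ write $\ell_i(z)=\ell(z^i)$.
Let $F$ be the set of points of $K$ at distance at least $199$ from $Y$.

\begin{claim}
There are $x,y\in F$ with $|\ell_i(x)-\ell_i(y)|\ge2$ for both $i=1$ and $i=2$.
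\end{claim}

\begin{proof}[Proof of the claim]
The arc $K^i$ has a subarc with set of levels $[1,2]$, and one with set of levels $[8,9]$.
By \ref{Z2}, both meet the block given by \ref{R3}.
The corresponding points of $K$ are in $F$, and by \ref{Z1} their levels are not integers.
Hence $\diam\ell_i[F]>6$ for $i=1,2$.

Suppose the claim fails.
Take $a,b\in F$ with $|\ell_1(a)-\ell_1(b)|\ge4$, so that $|\ell_2(a)-\ell_2(b)|<2$.
For every $z\in F$, the number $\ell_1(z)$ differs by at least $2$ from one of $\ell_1(a),\ell_1(b)$.
So $\ell_2(z)$ is within $2$ of one of $\ell_2(a),\ell_2(b)$.
Thus $\diam\ell_2[F]\le6$, a contradiction.
\end{proof}

As $K$ meets $Y$, it has a subarc $L$ of diameter $110$ which contains $x$.
Both $L$ and $h[L]$ miss $Y$.
By \ref{Z1}, for $i=1,2$ there is an integer $k_i$ with $\ell_i[L]\subseteq(k_i-1,k_i)$.
Moreover $\diam h[L]\ge108$.
By \ref{R1}, neither $L^1$ nor $L^2$ is contained in two consecutive blocks, so each of them meets both gates of some block.

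By the claim, $\ell_i(y)$ is at distance more than $1$ from $[k_i-1,k_i]$, for $i=1,2$.
Travel along $K$ from $y$ towards $x$, and stop at the first point $y'$ such that $\ell_i(y')\in[k_i-1,k_i]$ for some $i$.
Let $L'$ be the subarc from $y$ to $y'$.
For each $i$, either $\ell_i\le k_i-1$ on $L'$ or $\ell_i\ge k_i$ on $L'$, which gives \ref{Ta}.

Exchanging the roles if necessary, we can assume that we stopped because of $i=1$.
Then $\ell_1[L']$ contains $[k_1-2,k_1-1]$ or $[k_1,k_1+1]$.
By \ref{Z2}, $(L')^1$ meets every gate, so \ref{Tb} holds.
Condition \ref{Tc} holds whether or not the roles were exchanged.
\end{proof}

\section{The failure of amalgamation}\label{sec:failure}

\begin{theorem}\label{failure}
Let $n\in\{2,3\}$.
Every nonempty open $\cV\subseteq\cU_0$ has nonempty open subsets $\cV_1,\cV_2$ such that $h\cV_1\cap\cV_2=\emptyset$ for all small homeomorphisms $h$ of $\R^n$.
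\end{theorem}

Fix $\cV$, and a ruler $\fhi$ as in Lemma \ref{ruler}.
By Lemma \ref{nonempty}, it is enough to find modifications $T_1,T_2$ such that $h\cO(T_1)\cap\cO(T_2)=\emptyset$ for all small $h$.
We do so in Propositions \ref{plane} and \ref{space}.
Notice that $\cO(T_1)\cap h^{-1}\cO(T_2)$ is open, so if it is nonempty it contains a polygonal arc.

\subsection{Twisted fences in the plane}\label{sec:plane}

Let $n=2$, and identify $\R^2$ with $\C$.
For every orientation-preserving homeomorphism $g$ of $\C$ there is a continuous real function $\omega_g$, defined on pairs of distinct points, such that
\[
\omega_g(x,y)\ \text{ is an argument of }\ \frac{g(x)-g(y)}{x-y}.
\]
Indeed, the space of such pairs deformation retracts onto the loop $(e^{i\vartheta},0)$, along which both the numerator and the denominator wind once around $0$.

\begin{lemma}\label{smallomega}
If $h$ is small, then any two values of $\omega_h$ on the set $S=\{(x,y)\in\Omega^2\mid|x-y|\ge3\}$ differ by less than $\pi$.
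\end{lemma}

\begin{proof}
The map $h$ preserves orientation, since it is close to the identity on $\Omega$.
On $S$, the quotient defining $\omega_h$ is within $\frac23$ of $1$, so it has positive real part.
It remains to see that $S$ is connected.
Within $S$, we can translate any pair until its midpoint is $0$, then shrink it to length $3$, and then rotate it.
\end{proof}

Let $\chi:[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,\frac32]$ and to $0$ on $[2,\infty)$.
For an integer $N$, let
\[
\rho_j(z)=c_j+(z-c_j)e^{2\pi iN\chi(|z-c_j|)},\qquad T^N=\rho_1\cdots\rho_m.
\]
The twist $\rho_j$ moves only points of the open disk of radius $2$ about $c_j$, which lies in $Q_j$.
It fixes $C\cap G_j^\pm$, whose points are within $\sqrt2$ of $c_j$.
So $T^N$ restricts to a modification.
Put
\[
\kappa(x,y)=\sum_{j=1}^m\chi\bigl(\max\{|x-c_j|,|y-c_j|\}\bigr).
\]
At most one summand is nonzero, so $0\le\kappa\le1$.
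We have $\kappa(x,y)=0$ if $x,y$ are not in a common block, and $\kappa(x,y)=1$ if $x\in C\cap G_j^-$ and $y\in C\cap G_j^+$.

\begin{lemma}\label{twist}
The function $\omega_{T^N}$ can be chosen so that $|\omega_{T^N}-2\pi N\kappa|\le m\pi$.
\end{lemma}

\begin{proof}
Consider a single twist $\rho$, with its center moved to $0$.
If $x\neq y$ and $|x|\ge|y|$, then
\[
\frac{\rho(x)-\rho(y)}{x-y}=e^{2\pi iN\chi(|x|)}\,\frac{1-\rho(y)/\rho(x)}{1-y/x}.
\]
Both terms of the last fraction have positive real part.
Using principal arguments, set
\[
\omega_\rho(x,y)=\omega_\rho(y,x)=2\pi N\chi(|x|)+\Arg\bigl(1-\rho(y)/\rho(x)\bigr)-\Arg(1-y/x).
\]
When $|x|=|y|$ the last two terms cancel, so $\omega_\rho$ is well defined and continuous.
It differs from $2\pi N\chi(\max\{|x|,|y|\})$ by less than $\pi$.
Now add these functions along the composition, by the rule $\omega_{gg'}(x,y)=\omega_g(g'(x),g'(y))+\omega_{g'}(x,y)$, and observe that no twist changes any summand of $\kappa$.
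\end{proof}

\begin{proposition}\label{plane}
If $N$ is large enough, then $h\cO(T^N)\cap\cO(T^{-N})=\emptyset$ for all small $h$.
\end{proposition}

\begin{proof}
Let $b$ be the maximum of $|\omega_\fhi|$ on the compact set $\{(x,y)\in Q^2\mid|\fhi(x)-\fhi(y)|\ge8\}$.
Let $c=(2m+1)\pi+2b$, and take $N$ with $2\pi N>2c+\pi$.

Suppose that the conclusion fails, and apply Lemma \ref{twostrands}.
We obtain a small $h$ and arcs $L,L'$, where $T_1=T^{N_1}$, $T_2=T^{-N_1}$ and $N_1=\pm N$.
By \ref{Ta}, for $(x,y)\in L\times L'$ the number $x^i-y^i$ has a continuous argument $\alpha_i(x,y)$, whose values all lie in $(0,\pi)$ or all lie in $(-\pi,0)$.
Put
\[
\theta_i(x,y)=\alpha_i(x,y)+\omega_{T_i}(x^i,y^i)+\omega_\fhi\bigl(T_i(x^i),T_i(y^i)\bigr).
\]
Then $\theta_1$ is a continuous argument of $x-y$, and $\theta_2$ is one of $h(x)-h(y)$.
As $L\times L'$ is connected, $\theta_2-\theta_1-\omega_h$ is constant on it.

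We evaluate at two pairs.
By \ref{Tc}, there is $(x_0,y_0)\in L\times L'$ with $|x_0-y_0|\ge54$.
By \ref{R1}, $x_0^i$ and $y_0^i$ are not in a common block, so $\kappa(x_0^i,y_0^i)=0$ for $i=1,2$.
By \ref{Tb}, there is $(x_1,y_1)\in L\times L'$ with $x_1^1\in G_j^-$ and $y_1^1\in G_j^+$.
Then $\kappa(x_1^1,y_1^1)=1$, and $|x_1-y_1|\ge10$ by \ref{R2}.

Both pairs, and their images under $h$, consist of points at distance at least $8$.
So the bound $b$ applies to all the values of $\omega_\fhi$ involved.
Let $w_i=\theta_i(x_1,y_1)-\theta_i(x_0,y_0)$ and $\lambda=\kappa(x_1^2,y_1^2)\ge0$.
Lemma \ref{twist} gives
\[
|w_1-2\pi N_1|\le c,\qquad|w_2+2\pi N_1\lambda|\le c,
\]
while $|w_1-w_2|<\pi$ by Lemma \ref{smallomega}.
Therefore $2\pi N(1+\lambda)<2c+\pi$, against the choice of $N$.
\end{proof}

\subsection{Knotted fences in three-space}\label{sec:space}

Let $n=3$.
All knots and links are PL.
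We denote by $\Delta_J(\xi)$ the Alexander polynomial of a knot $J$, and by $\Delta_\Lambda(\xi_1,\xi_2)$ that of an ordered, oriented link $\Lambda$ with two components.
Equality up to a factor $\pm\xi_1^a\xi_2^b$ is denoted by $\doteq$.

If $\eta\subseteq S^3$ is an unknotted circle, its exterior is a solid torus.
Map this solid torus homeomorphically onto a tubular neighborhood of $J$, preserving preferred longitudes.
The image of a link $\Lambda$ in the exterior of $\eta$ is said to be obtained from $\Lambda$ by \emph{tying $J$ along $\eta$}.
We use the following classical formulas; see \cite{Torres} and \cite[\S5]{EN}.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} Up to sign, $\Delta_\Lambda(1,1)$ is the linking number of the two components of $\Lambda$.
\item\label{A2} If $\Lambda'$ is obtained from $\Lambda$ by tying $J$ along $\eta$, and $a,b$ are the linking numbers of $\eta$ with the components of $\Lambda$, then
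\[
\Delta_{\Lambda'}(\xi_1,\xi_2)\doteq\Delta_\Lambda(\xi_1,\xi_2)\,\Delta_J(\xi_1^a\xi_2^b).
\]
\end{enumerate}
In particular, taking the connected sum of the $i$-th component with a knot $J$ multiplies $\Delta_\Lambda$ by $\Delta_J(\xi_i)$.

For $k\ge1$, let $J_k$ be a twist knot with $\Delta_{J_k}(\xi)=k\xi-(2k-1)+k\xi^{-1}$.
The roots $\mu_k,\mu_k^{-1}$ of this polynomial satisfy $\mu_k+\mu_k^{-1}=2-\frac1k$.
So they differ from $1$, and from the roots of $\Delta_{J_l}$ for $l\ne k$.

\begin{definition}
A \emph{$k$-curve} is a subset of $(\C^*)^2$ defined by $\xi_1^a\xi_2^b=\mu_k$, for some $a,b\in\{1,-1\}$.
A two-component link is \emph{$k$-singular} if its Alexander polynomial vanishes identically on some $k$-curve.
\end{definition}

This property does not depend on the order or the orientations of the components, and it is invariant under homeomorphisms of $\R^3$.

\begin{lemma}\label{singular}
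Let $\Lambda$ be a two-component link.
\begin{enumerate}
\item\label{S1} If its linking number is nonzero, $\Lambda$ is $k$-singular for only finitely many $k$.
\item\label{S2} Tying $J_k$ along a circle which has linking number $\pm1$ with each component of $\Lambda$ produces a $k$-singular link.
\item\label{S3} If $\Lambda$ is not $k$-singular, it remains so after the connected sum of a component with any knot.
It also remains so after tying $J_l$, with $l\ne k$, along a circle whose linking numbers with the components are in $\{0,1,-1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $k$-curve is irreducible, and curves with different $k$ are distinct.
A nonzero Laurent polynomial vanishes identically on only finitely many irreducible curves, so \eqref{S1} follows from \ref{A1}.
Item \eqref{S2} is immediate from \ref{A2}.

For \eqref{S3}, by irreducibility it is enough to check that the new factor does not vanish identically on a $k$-curve.
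This is clear for $\Delta_J(\xi_i)$, because $\xi_i$ takes every nonzero value on the curve.
A monomial $\xi_1^a\xi_2^b$ with $|a|,|b|\le1$ either takes every nonzero value on the curve, or is constantly $1$, $\mu_k$ or $\mu_k^{-1}$ on it.
None of these constants is a root of $\Delta_{J_l}$.
\end{proof}

We now define the modifications.
Let $\eta_j$ be the boundary of the square $\Sigma_j=\{4j-2\}\times[-\frac32,\frac32]^2$.
Let $N_j\subseteq\interior D_j\setminus C$ be a regular neighborhood of $\eta_j$.
Tying $J_k$ along $\eta_j$ amounts to replacing $N_j$ with the exterior of $J_k$.
The resulting manifold is again $S^3$, so by Alexander's theorem the altered $D_j$ is again a PL ball.
The operation is therefore realized by a PL embedding
\[
T^{k,j}:\R^3\setminus\interior N_j\to\R^3
\]
which is the identity outside $\interior D_j$ and maps $D_j\setminus\interior N_j$ into $D_j$.
Let $T^k$ be the embedding which performs this operation at all the sites.
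It restricts to a modification.
By \ref{R1},
\begin{equation}\label{moves}
|\fhi T^k(z)-\fhi(z)|\le1\quad\text{for all $z$ in the domain of $T^k$.}
\end{equation}

Next we fix a finite family of links, which depends only on the ruler.
Let $1\le j\le m$, and let $p\ne p'$ and $q\ne q'$ be ports admissible for $j$.
By \ref{R5} and general position, there are disjoint polygonal arcs $A$ from $(p,2,0)$ to $(p',2,0)$, and $A'$ from $(q,-2,0)$ to $(q',-2,0)$, which except for their endpoints lie in $\fhi^{-1}[O_j]$.
Close up $A$ by the polygonal path through $(p',1,0)$ and $(p,1,0)$.
Close up $A'$ by the polygonal path through $(q',-1,0)$ and $(q,-1,0)$.
Adding a clasp between $A$ and $A'$ inside $\fhi^{-1}[O_j]$ if necessary, we can assume that the resulting link has nonzero linking number.
We make one such choice for each $(j,p,p',q,q')$, and call the finitely many links so obtained the \emph{reference links}.

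By Lemma \ref{singular}\eqref{S1}, there are $k_1\ne k_2$ such that no reference link is $k_1$-singular or $k_2$-singular.

\begin{proposition}\label{space}
For such $k_1,k_2$, we have $h\cO(T^{k_1})\cap\cO(T^{k_2})=\emptyset$ for all small $h$.
\end{proposition}

\begin{proof}
Suppose not.
All the conditions on $h$ are open, so we can take $h$ to be PL.
Take a polygonal arc $K\in\cO(T^{k_1})$ with $h[K]\in\cO(T^{k_2})$, and apply Lemma \ref{twostrands}.
Since the assumption on $k_1,k_2$ is symmetric, we can suppose that $T_i=T^{k_i}$ for $i=1,2$.

Let $j$ be as in \ref{Tb}.
Pass to subarcs, still called $L,L'$, such that $L^1$ and $(L')^1$ each run from $G_j^-$ to $G_j^+$ inside $Q([4j-3,4j-1])$.
Condition \ref{Ta} still holds.
Interchanging $L$ and $L'$ if necessary, there are $-1<t_0'<t_0<1$ such that $L^2$ and $(L')^2$ lie, respectively, in the interiors of the disjoint balls
\[
U=C\cap\{t\ge t_0\},\qquad U'=C\cap\{t\le t_0'\}.
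\]
We shall complete $L\cup L'$ to a link, and compute in two ways whether this link is $k_1$-singular.

Let $x$ be an endpoint of $L$ or of $L'$.
Then $x\in\fhi[G_j^-\cup G_j^+]$, so $|x-\fhi(c_j)|\ge10$ by \ref{R2}.
As $h$ is small, \eqref{moves} gives $|\fhi(x^2)-x|<2$.
Let $I_x$ be an interval given by \ref{R4} for the first coordinate of $x^2$, and let $p_x$ be a port in it.
Then
\begin{equation}\label{far}
|\fhi(z)-\fhi(c_j)|>6\quad\text{for all }z\in Q(I_x).
\end{equation}
In particular $p_x$ is admissible for $j$.
If $x,y$ are the two endpoints of the same arc, then $|x-y|\ge10$, so $|\fhi(x^2)-\fhi(y^2)|>6$.
Hence $I_x\cap I_y=\emptyset$, and $p_x\ne p_y$.

For each endpoint $x$ of $L$, join $x^2$ to $(p_x,1,0)$ by a polygonal arc whose other points lie in $Q(I_x)\cap\interior U$ and avoid $L^2$.
This is possible since a polygonal arc does not separate an open box in $\R^3$.
We obtain a properly embedded arc $\Gamma$ in $U$ which contains $L^2$.
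Extend $(L')^2$ in the same way to a properly embedded arc $\Gamma'$ in $U'$, ending at the points $(p_x,-1,0)$ for $x$ an endpoint of $L'$.

Let $\Lambda_0$ be the reference link for $j$ and these four ports.
It meets $U$ in a segment of $\partial U$, and $U'$ in a segment of $\partial U'$.
Replace these segments by $\Gamma$ and $\Gamma'$, and call the resulting link $\Lambda_1$.
It misses all the $N_i$, so we can put
\[
\Lambda=h^{-1}\fhi T_2[\Lambda_1].
\]
One component of $\Lambda$ contains $L$, and the other contains $L'$.

\begin{claim}
$\Lambda$ is not $k_1$-singular.
\end{claim}

\begin{proof}[Proof of the claim]
Each of the disjoint balls $U,U'$ meets $\Lambda_1$ in a single properly embedded arc.
So $\Lambda_1$ is obtained from $\Lambda_0$ by taking the connected sum of each component with some knot.
The link $T_2[\Lambda_1]$ is obtained from $\Lambda_1$ by tying $J_{k_2}$ along $\eta_1,\dots,\eta_m$ in turn.
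The square $\Sigma_i$ meets $\Lambda_1$ only in $\Gamma\cup\Gamma'$.
Each of these two arcs runs inside $C$ from one port to another, so its algebraic intersection number with $\Sigma_i$ is $0$ or $\pm1$.
These intersection numbers are the linking numbers with $\eta_i$, and they are not affected by the operations at the other sites.
Since $\Lambda_0$ is not $k_1$-singular, the claim follows from Lemma \ref{singular}\eqref{S3}.
\end{proof}

\begin{claim}
$\Lambda$ is $k_1$-singular.
\end{claim}

\begin{proof}[Proof of the claim]
We first check that $\Lambda\setminus(L\cup L')$ misses $\fhi[D_j]$.
A point of this set is $h^{-1}\fhi T_2(z)$, where $z$ lies in some $Q(I_x)$ or in $\fhi^{-1}[O_j]$.
In the first case $|\fhi T_2(z)-\fhi(c_j)|>5$, by \eqref{moves} and \eqref{far}.
In the second case $T_2(z)=z$ and $\fhi(z)\notin E_j$, so this distance exceeds $3$.
In both cases $\fhi T_2(z)\in\Omega$, so $h^{-1}$ moves it by less than $1$.
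The resulting point is at distance more than $2$ from $\fhi(c_j)$, hence outside $\fhi[D_j]$ by \ref{R1}.

On $L^1\cup(L')^1$ the maps $T_1$ and $T^{k_1,j}$ agree.
It follows that $\fhi^{-1}[\Lambda]=T^{k_1,j}[\Lambda_2]$, where $\Lambda_2$ is the link
\[
\Lambda_2=L^1\cup(L')^1\cup\fhi^{-1}[\Lambda\setminus(L\cup L')].
\]
The square $\Sigma_j\subseteq D_j$ meets $\Lambda_2$ only in $L^1\cup(L')^1$, and each of these arcs runs inside $C$ from $G_j^-$ to $G_j^+$.
So $\eta_j$ has linking number $\pm1$ with each component of $\Lambda_2$, and Lemma \ref{singular}\eqref{S2} applies.
\end{proof}

The two claims contradict each other.
\end{proof}

This completes the proof of Theorem \ref{failure}.

\section{The generic continuum}\label{sec:generic}

\subsection{Amalgamation in dimension at least four}

The next lemma is a simple case of the unknotting theorem of Bing and Kister \cite{BK}.
We include a proof in the form we need.

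\begin{lemma}\label{unknot}
Let $n\ge4$, and let $f,g:[0,r]\to\R^n$ be linear between consecutive integers, with $|f-g|<3$.
After an arbitrarily small perturbation of their values at the integers, there is a homeomorphism $h$ of $\R^n$ such that $hf=g$, $h$ moves points by at most $3$, and $h$ is the identity outside the $4$-neighborhood of the image of $f$.
\end{lemma}

\begin{proof}
Let $f_\tau=(1-\tau)f+\tau g$, for $\tau\in[0,1]$.
The affinely dependent quadruples form an algebraic subset of $(\R^n)^4$ of codimension $n-2\ge2$, so a generic segment misses this subset.
After a perturbation we can thus assume that, for each $\tau$, any four or fewer of the points $f_\tau(0),\dots,f_\tau(r)$ are affinely independent.
The $f_\tau$ are then embeddings, and by compactness they are uniformly bi-Lipschitz.

It follows that $(\tau,f_\tau(x))\mapsto g(x)-f(x)$ is a Lipschitz map on a compact subset of $[0,1]\times\R^n$.
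Extend it to a Lipschitz time-dependent vector field of norm at most $3$.
Multiply this field by a Lipschitz cutoff function which is $1$ on the $3$-neighborhood of the image of $f$ and $0$ outside its $4$-neighborhood.
The curves $\tau\mapsto f_\tau(x)$ are trajectories, so the time-one map is as required.
\end{proof}

\begin{proposition}\label{high}
If $n=\dim M\ge4$, the action of $\homeo(M)$ on $\Con(M)$ satisfies {\upshape(WA)}.
\end{proposition}

\begin{proof}
Let $W$ and $\cU$ be given.
By Lemma \ref{dense}, $\cU$ contains an arc $B$ which is a segment in some chart.
Rescaling the chart by a large factor, we can assume that $B=[0,m]\times\{0\}$ for an integer $m\ge2$, and that:
\begin{itemize}
\item every continuum within Hausdorff distance $2$ of $B$ is in $\cU$;
\item every homeomorphism of the chart which moves points by at most $3$, and is the identity outside the $5$-neighborhood of $B$, extends by the identity to an element of $W$.
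\end{itemize}
Let $O$ be the open $1$-neighborhood of $B$.
Let $\cV\subseteq\cU$ consist of the continua in $O$ which meet both $\{s<1\}$ and $\{s>m-1\}$, where $s$ is the first coordinate.
For $z\in O$ let $\iota(z)=\min\{m,\max\{1,\lceil s(z)\rceil\}\}$.
Points with the same value of $\iota$ are at distance less than $3$.

Let $\cV_1,\cV_2\subseteq\cV$ be open and nonempty, and pick polygonal arcs $K_i\in\cV_i$.
Subdivide $K_i$ into segments of length less than $1$, with vertices at which $\iota=1$ and $\iota=m$.
Listed in order, the vertices form a linear graph $A_i$, and $\iota:A_i\to\{1,\dots,m\}$ is an epimorphism.
By Proposition \ref{IS}(1), there are epimorphisms $g_i:\{0,\dots,r\}\to A_i$ with $\iota g_1=\iota g_2$.

Extend $g_i$ linearly to a map from $[0,r]$ onto $K_i$.
Then $|g_1-g_2|<3$.
Apply Lemma \ref{unknot}, with a perturbation so small that the image of $g_i$ stays in $\cV_i$.
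We obtain an element of $W$ which carries a member of $\cV_1$ to a member of $\cV_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $M$ is the line or the circle, the arcs form a dense open orbit.
If $\dim M\ge4$, there is a comeager orbit by Lemma \ref{dense} and Propositions \ref{criterion} and \ref{high}.

Let $n=\dim M\in\{2,3\}$.
Fix a chart, and view $\cU_0$ as an open subset of $\Con(M)$.
Let $W$ be the set of all $g\in\homeo(M)$ such that both $g$ and $g^{-1}$ map the closed ball of radius $3000$ about the origin into the chart, moving its points by less than $1$.
This is a neighborhood of the identity.
The restriction of any $g\in W$ to the closed ball of radius $2002$ extends to a homeomorphism $h$ of $\R^n$.
On $\Omega$ we have $h=g$ and $h^{-1}=g^{-1}$, so $h$ is small.
By Theorem \ref{failure}, (WA) fails for $W$ and $\cU_0$.
Hence there is no comeager orbit, and by the zero-one law all orbits are meager.
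\end{proof}

By Lemma \ref{dense}, it follows that no nondegenerate continuum in $\R^2$ or $\R^3$ has a $G_\delta$ equivalence class.

\subsection{Pseudo-arcs in dimensions two and three}

Let a Polish group $G$ act continuously on a Polish space $X$.
Given an open set $\cU\ni x$ and a symmetric open neighborhood $W$ of the identity, the \emph{local orbit} of $x$ consists of the points which can be reached from $x$ by successively applying elements of $W$ without leaving $\cU$.
We use Hjorth's turbulence theorem \cite[Chapter 3]{Hjorth} in the following form.
Assume that all orbits are meager, and that some point has a dense orbit and all its local orbits somewhere dense.
Then every Borel map from $X$ to a space of countable structures, which sends points in the same orbit to isomorphic structures, maps a comeager set into a single isomorphism class.

\begin{theorem}\label{turbulence}
Let $\dim M\in\{2,3\}$.
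Every Borel assignment of countable structures to the continua in $M$, which gives isomorphic structures to equivalent continua, is constant up to isomorphism on a comeager set.
In particular, the pseudo-arcs in $M$ are not classifiable by countable structures up to equivalence.
\end{theorem}

\begin{proof}
Let $K=[0,1]\times\{0\}$, in some chart.
By Theorem \ref{main} and Lemma \ref{dense}, it is enough to show that each local orbit of $K$ is somewhere dense.

Fix $\cU\ni K$ and $W$.
For $\delta>0$, let $R=(-\delta,1+\delta)\times(-\delta,\delta)^{n-1}$, and let $\cU'$ consist of the continua in $R$ which meet both $\{s<\delta\}$ and $\{s>1-\delta\}$.
Take $\delta$ so small that $\cU'\subseteq\cU$.
The members of $\cU'$ contained in $\{t>0\}$ form a nonempty open set.
We show that every polygonal arc $K'$ in this set belongs to the local orbit of $K$.

The arcs $K,K'$ are disjoint and their union does not separate $R$.
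So there is a polygonal arc $K^*\subseteq R$ which begins with $K$ and ends with $K'$.
After straightening $K^*$ by a homeomorphism of the chart, we find a compactly supported isotopy $(h_\tau)$, starting at the identity, which first stretches $K$ along $K^*$ onto $K^*$, and then shrinks it onto $K'$.
Each $h_\tau[K]$ is a subarc of $K^*$ containing $K$ or $K'$, so it is in $\cU'$.
For a fine enough subdivision of the time interval, all the $h_{\tau_{i+1}}h_{\tau_i}^{-1}$ are in $W$, as required.

The last statement follows because the pseudo-arcs form an invariant comeager Borel set, while each equivalence class is meager.
\end{proof}

Finally we consider parametrized embeddings.
Let $P$ be the pseudo-arc, and give the set $\mathrm{Emb}(P,M)$ of its embeddings in $M$ the topology of uniform convergence.

\begin{corollary}\label{embeddings}
If $\dim M\in\{2,3\}$, every orbit of $\homeo(M)\times\homeo(P)$ in $\mathrm{Emb}(P,M)$ is meager.
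\end{corollary}

\begin{proof}
We show that the continuous map $e\mapsto e[P]$ sends nonempty open sets to somewhere dense subsets of $\Con(M)$.
Preimages of meager sets are then meager, and Theorem \ref{main} applies.

Fix a metric $d$ on $M$, an embedding $e$, and $\varepsilon>0$.
As $P$ is chainable, there is a continuous $r:M\to[0,1]$ which maps $e[P]$ onto $[0,1]$, and whose fibers in $e[P]$ have diameter less than $\varepsilon$.
Composing $r$ with a map which collapses two short end intervals, we can assume that $r[K]=[0,1]$ for all continua $K$ close to $e[P]$.
By compactness, there are $\delta>0$ and an open $O\supseteq e[P]$ such that $d(z,z')<\varepsilon$ whenever $z,z'\in O$ and $|r(z)-r(z')|<\delta$.

Let $K\subseteq O$ be a pseudo-arc with $r[K]=[0,1]$.
By Proposition \ref{IS}(2), there is a homeomorphism $e':P\to K$ with $|re'-re|<\delta$, so $e'$ is within $\varepsilon$ of $e$.
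Such pseudo-arcs $K$ are dense in a neighborhood of $e[P]$.
\end{proof}

Both obstructions in Section \ref{sec:failure} use the freedom to twist or knot a fence inside a Euclidean ball.
They do not apply directly to other ambient spaces.

\begin{question}
Does the Sierpi\'nski carpet contain a generic continuum?
\end{question}

\end{document}
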